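\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Stat}[Thm]{Statement}
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IB}{{\mathbb B}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Gromov hyperbolicity and separation conditions]{Gromov hyperbolicity and separation conditions: A counterexample and a sharp geometric characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 51F30, 30C65; Secondary: 30F45}
\keywords{Gromov hyperbolicity, Gehring-Hayman inequality, ball separation condition, quasihyperbolic geodesic, subexponential growth}

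\begin{abstract}
Balogh and Buckley asked in 2003 whether a Euclidean domain with the ball separation condition must satisfy the Gehring-Hayman inequality. Guo, Huang and Wang recently announced a positive answer, as part of a theorem stating that ball separation characterizes Gromov hyperbolic domains in doubling length spaces. We show that the answer is negative in every $\IR^n$, $n\ge2$, so one half of that theorem is false.

We then prove a corrected characterization, again by a single separation condition, with doubling relaxed to subexponential growth. No exponential growth rate can be allowed. In a $Q$-doubling length space, a $\delta$-hyperbolic domain satisfies the ball separation condition and the Gehring-Hayman inequality with constant $Q^{800\delta}$. For ball separation this is optimal apart from the number $800$. As applications, we recover two results on John and inner uniform domains whose earlier proofs used the false implication.
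\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Omega$ be a rectifiably connected open set with nonempty boundary in a metric space $(X,d)$. We write $\rho(z)=d(z,\partial\Omega)$. The \emph{inner metric} $\sigma$ and the \emph{quasihyperbolic metric} $k$ of Gehring and Palka \cite{GP} are
\[
\sigma(x,y)=\inf_\alpha\ell(\alpha),\qquad k(x,y)=\inf_\alpha\ell_k(\alpha),\qquad \ell_k(\alpha)=\int_\alpha\frac{ds}{\rho},
\]
where $\alpha$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. A curve attaining the second infimum is called a \emph{geodesic}. Throughout, a \emph{domain} is such a set $\Omega$ in which any two points are joined by a geodesic. Every proper subdomain of $\IR^n$ qualifies \cite{GO}. A domain is \emph{$\delta$-Gromov hyperbolic} if each side of every geodesic triangle is within $k$-distance $\delta$ of the union of the other two.

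The following properties go back to Gehring and Hayman \cite{GH} and to Buckley and Koskela \cite{BK}.

\begin{defn}
A domain $\Omega$ satisfies the \emph{$C$-Gehring-Hayman inequality} if $\ell(\gamma)\le C\sigma(x,y)$ for every geodesic $\gamma$ with end points $x,y$. It satisfies the \emph{$C$-ball separation condition} if $\sigma(z,\alpha)<C\rho(z)$ whenever $z$ lies on a geodesic $\gamma$ and $\alpha$ is a rectifiable curve in $\Omega$ joining the end points of $\gamma$.
\end{defn}

Bonk, Heinonen and Koskela \cite{BHK} derived both properties from Gromov hyperbolicity for domains in the $n$-sphere and conjectured the converse. Balogh and Buckley proved it.

\begin{Thm}[\cite{BHK,BB}]
A proper subdomain of $\IR^n$ is Gromov hyperbolic exactly when it satisfies both the Gehring-Hayman inequality and the ball separation condition.
\end{Thm}

Koskela, Lammi and Manojlovi\'c \cite{KLM} extended this to bounded domains in locally compact, Ahlfors regular, annularly quasiconvex length spaces. The Gehring-Hayman inequality alone is not sufficient \cite{BB}, which left the following problem.

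\begin{Ques}[{\cite[p.~272]{BB}}]\label{Q}
Must a proper subdomain of $\IR^n$ with the ball separation condition satisfy the Gehring-Hayman inequality?
\end{Ques}

Call $X$ \emph{$Q$-doubling}, $Q\ge2$, if an $r/2$-separated subset of a ball of radius $r$ never has more than $Q$ points. The main theorem of Guo, Huang and Wang \cite{GHW}, which is the work closest to ours, is the following.

\begin{Stat}[{\cite[Theorem 1.7]{GHW}}]\label{S}
A domain in a $Q$-doubling length space is Gromov hyperbolic if and only if it satisfies the ball separation condition, quantitatively.
\end{Stat}

For the ``only if'' part they give the constant $\exp\big((2\delta Q)^{192(1+\delta)}\big)$ \cite[Theorem 3.1]{GHW}. The ``if'' part rests on \cite[Theorem 1.9]{GHW}, which asserts a positive answer to Question \ref{Q} and has since been used elsewhere, for instance in \cite{GaHe}.

\subsection{Main results}

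The ``if'' part of Statement \ref{S} cannot be strengthened, because it is false, already in the plane.

\begin{thm}\label{thm:counter}
For every $n\ge2$ there is a domain $\Omega\subsetneq\IR^n$ which satisfies the ball separation condition, but does not satisfy the Gehring-Hayman inequality and is not Gromov hyperbolic.
\end{thm}

Thus Question \ref{Q} has a negative answer. Remark \ref{rem:gap} locates a gap in \cite{GHW}. A characterization by one separation condition is nevertheless possible. Ball separation says that some short curve leads from $z$ to $\alpha$, and it suffices to ask that this curve be a geodesic.

\begin{defn}
A domain $\Omega$ satisfies the \emph{$C$-geodesic separation condition} if, whenever $z$ lies on a geodesic $\gamma$ and $\alpha$ is a rectifiable curve in $\Omega$ joining the end points of $\gamma$, there are a point $w\in\alpha$ and a geodesic $\beta$ from $z$ to $w$ with $\ell(\beta)\le C\rho(z)$. We call $w$ a \emph{witness} of $z$ on $\alpha$.
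\end{defn}

We also replace the doubling of $X$ by a weaker hypothesis on $\Omega$ alone.

\begin{defn}
For $\lambda\ge1$, let $N_\Omega(\lambda)$ be the supremum of the cardinalities of the sets $F\subset\Omega$ that are $1$-separated in $k$ and satisfy $\diam_\sigma F\le\lambda\inf_F\rho$. We say that $\Omega$ has \emph{subexponential growth} if $\log N_\Omega(\lambda)=o(\lambda)$ as $\lambda\to\infty$.
\end{defn}

In a doubling length space $N_\Omega$ grows at most polynomially (Lemma \ref{lem:doubling}).

\begin{thm}\label{thm:main}
A domain $\Omega$ of subexponential growth in an arbitrary metric space $X$ is Gromov hyperbolic if and only if it satisfies the geodesic separation condition. More precisely, the following hold for $\delta,C\ge1$.
\begin{enumerate}
\item If $\Omega$ is $\delta$-Gromov hyperbolic, then it satisfies the geodesic separation condition, the ball separation condition and the Gehring-Hayman inequality with a constant $C_1$ depending only on $\delta$ and $N_\Omega$.
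\item If $\Omega$ satisfies the $C$-geodesic separation condition, then it is $\delta_1$-Gromov hyperbolic with
\[
\delta_1=10^8(1+C)^7N_\Omega\big(10^6(1+C)^5\big)^3 .
\]
This part needs only the finiteness of this one value of $N_\Omega$.
\end{enumerate}
If $X$ is a $Q$-doubling length space, one may take
\[
C_1=Q^{800\delta}\qquad\text{and}\qquad\delta_1=Q^{121\log_2(1+C)}.
\]
\end{thm}

Part (1) contains the true half of Statement \ref{S}. It lowers the constant from doubly to singly exponential in $\delta$, and from exponential to polynomial in $Q$. The next result shows how little room is left.

\begin{thm}\label{thm:sharp}
There are absolute constants $c,A>0$ with the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$, some Gromov hyperbolic domain with $\limsup_{\lambda\to\infty}\lambda^{-1}\log N_\Omega(\lambda)\le\varepsilon$ fails the ball separation condition.
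\item For all $Q,\delta\ge A$, some $\delta$-Gromov hyperbolic domain in a $Q$-doubling length space fails the $Q^{c\delta}$-ball separation condition.
\item For every $Q\ge A$, some domain in a $Q$-doubling length space satisfies the $9$-geodesic separation condition and is not $cQ$-Gromov hyperbolic. Without doubling, such a domain need not be Gromov hyperbolic at all.
\end{enumerate}
\end{thm}

Theorems 6.1(1) and 6.3 of \cite{GHW} were deduced from the false implication. Both are true, and we prove them in Section \ref{sec:app}. We do not know whether the quasiconformal invariance of ball separation stated in \cite[Corollary 1.8]{GHW} holds.

\subsection{Outline of the proofs}

\subsubsection*{On the proof of Theorem \ref{thm:main}(1)}
Seen from a point $z$ of a geodesic, a curve $\alpha$ with the same end points has definite size in the uniformizing metric of \cite{BHK}. So the geodesics from $z$ to $\alpha$ spread out exponentially, and on average they spend little time where $\rho$ is large. This averaging is a discrete substitute for the modulus estimates of \cite{BKR,BHK,KLM}. The idea of using packing numbers in place of a measure in this problem is due to \cite{GHW}.

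\subsubsection*{On the proof of Theorem \ref{thm:counter}}
The domain is a thin tube around a planar graph, in the spirit of V\"ais\"al\"a's broken tubes \cite{V}. The feet of a tall arch are joined by a passage of small Euclidean length. The passage contains a hundred much smaller arches in series, each with its own passage, and so on. It is therefore quasihyperbolically longer than the tall arch, and geodesics never use it as a through route. Ball separation survives because a single inner ball cuts both legs of an arch.

\subsubsection*{On the proof of Theorem \ref{thm:main}(2)}
Suppose that a point $z$ of a geodesic triangle is far from the other two sides. We repeatedly modify the triangle so as to multiply the minimum of $\rho$ on it by a fixed factor. The bound on $N_\Omega$ keeps the modifications away from $z$. This forces $\rho(z)=\infty$.

\medskip
\textbf{Structure.} Section \ref{sec:pre} collects elementary estimates. Sections \ref{sec:nec}, \ref{sec:counter} and \ref{sec:suf} contain the three proofs just described, and Section \ref{sec:app} the applications. Theorem \ref{thm:sharp} is proved in the appendix.

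\smallskip
\textbf{Notations.} Curves are rectifiable and lie in $\Omega$ unless stated otherwise. We write $\gamma_{xy}$ for a geodesic from $x$ to $y$, $\alpha[u,v]$ for a subcurve of $\alpha$, and $dk=ds/\rho$. A \emph{unit ball} is an open ball of radius $1$ in the metric $k$.

\section{Preliminaries}\label{sec:pre}

\subsection{Estimates on quasihyperbolic length}
Since $\rho$ is $1$-Lipschitz, every curve $\alpha$ starting at $x$ satisfies
\begin{equation}\label{eq:basic}
\big(1-e^{-\ell_k(\alpha)}\big)\rho(x)\le\ell(\alpha)\le\big(e^{\ell_k(\alpha)}-1\big)\rho(x).
\end{equation}
In particular, $\sigma(x,y)\le(e^{k(x,y)}-1)\rho(x)$ and $\rho(y)\le e^{k(x,y)}\rho(x)$.

\begin{lem}\label{lem:convex}
Suppose that $\Omega$ satisfies the $C$-geodesic separation condition, and let $v\in\gamma_{xy}$.
\begin{enumerate}
\item If $x$ and $y$ are joined by a curve on which $\rho\ge r$, then $\rho(v)\ge r/(1+C)$.
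\item If $\sigma(p,x)\le R$ and $\sigma(p,y)\le R$, then $\sigma(p,v)\le R+C\rho(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
A witness $w$ of $v$ satisfies $\sigma(v,w)\le C\rho(v)$ and hence $\rho(w)\le(1+C)\rho(v)$. This gives (1). For (2), take a witness on the union of almost shortest curves from $p$ to $x$ and to $y$.
\end{proof}

\subsection{Packing estimates}
Taking a maximal $1$-separated subset shows that
\begin{equation}\label{eq:cover}
\text{if }\diam_\sigma E\le\lambda\inf_E\rho,\text{ then $N_\Omega(\lambda)$ unit balls centered in $E$ cover $E$.}
\end{equation}
The part of a geodesic inside a unit ball has quasihyperbolic length at most $2$.

\begin{lem}\label{lem:doubling}
Let $X$ be a $Q$-doubling length space and $\lambda\ge1$. If $F\subset\Omega$ is $1$-separated in $k$, $\rho\ge r$ on $F$ and $\diam_dF\le\lambda r$, then $F$ has at most $Q^{4+\log_2\lambda}$ points. In particular, $N_\Omega(\lambda)\le Q^{4+\log_2\lambda}$.
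\end{lem}

\begin{proof}
A curve in $X$ of length less than $r/2$ starting in $F$ stays in $\Omega$, and its quasihyperbolic length is less than $\log2$ by \eqref{eq:basic}. So $F$ is $r/2$-separated in $d$. Every ball is covered by $Q$ balls of half the radius. Starting from a ball of radius $2\lambda r$ and halving $\lceil\log_28\lambda\rceil$ times, we cover $F$ by balls that contain at most one point of $F$ each.
\end{proof}

\section{Gromov hyperbolicity implies geodesic separation condition}\label{sec:nec}

In this section $\Omega$ is $\delta$-Gromov hyperbolic, $\delta\ge1$. We prove the following quantitative form of Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:nec}
Put $t_s=\delta\log_2\big(2^{13}N_\Omega(6/s)\big)$ for $0<s\le1$. Let $W\ge10\delta$ be an integer such that, with $T=e^{10W}$,
\begin{equation}\label{eq:W}
\int_0^1\min\{T,t_s\}\,ds\le\frac W4 .
\end{equation}
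Then $\Omega$ satisfies the ball separation condition and the Gehring-Hayman inequality with constant $e^{3W}$, and hence the $e^{6W}$-geodesic separation condition.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) from Theorem \ref{thm:nec}]
Under subexponential growth there is $A_0$ such that $t_s\le A_0+1/(80s)$ for all $s$. Splitting the integral in \eqref{eq:W} at $s=1/T$ bounds it by $1+A_0+W/8$. So \eqref{eq:W} holds for large $W$.

In a $Q$-doubling length space, Lemma \ref{lem:doubling} gives $\int_0^1t_s\,ds\le22\,\delta\log_2Q$. We may then take $W=\lceil88\,\delta\log_2Q\rceil$, and $e^{6W}\le Q^{800\delta}$.
\end{proof}

\subsection{Selection of a good geodesic}
In the next two lemmas, $z\in\gamma_{xy}$, $k(x,y)>\delta$, and $\alpha$ is any curve from $x$ to $y$. We put $\omega(v)=2^{-k(z,v)/\delta}$. The first lemma is a weak form of the Gehring-Hayman theorem for the uniformized space \cite[Theorem 5.1]{BHK}. We prove it by the usual bisection argument, as in \cite[III.H.1.6]{BH}.

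\begin{lem}\label{lem:visual}
We have $I:=\int_\alpha\omega\,dk\ge\delta/8$.
\end{lem}

\begin{proof}
By repeated bisection and thinness of triangles, there are subcurves $\alpha=\alpha_0\supset\alpha_1\supset\cdots$ such that $\int_{\alpha_j}\omega\,dk=2^{-j}I$ and $z$ is within $j\delta$ of a geodesic joining the end points of $\alpha_j$. Let $j\ge1$ be the first index with $\ell_k(\alpha_j)\le\delta$. The end points of $\alpha_j$ are within $(j+1)\delta$ of $z$. So $\alpha_{j-1}$ has a subcurve of quasihyperbolic length $\delta$ that stays within $(j+2)\delta$ of $z$. Hence $2^{1-j}I\ge2^{-j-2}\delta$.
\end{proof}

\begin{lem}\label{lem:good}
Fix $p\in\Omega$ and put $R(v)=\sigma(p,v)+\rho(v)$. There is a geodesic from $z$ to a point $w\in\alpha$ whose initial subarc $\beta$ of quasihyperbolic length $\min\{T,k(z,w)\}$ satisfies
\[
e^{-W}R(z)\le R\le e^WR(z)\ \text{ on }\beta,\qquad\int_\beta\frac\rho R\,dk\le\frac W2 .
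\]
\end{lem}

\begin{proof}
Let $\varphi(v)$ be the infimum of $\int\omega\,dk$ over the curves from $x$ to $v$. Then $\varphi$ is $1$-Lipschitz in $k$, $\varphi(x)=0$, and $\varphi(y)\ge\delta/8$ by Lemma \ref{lem:visual}. For $\tau\in[0,\delta/8]$ choose $w_\tau\in\alpha$ with $\varphi(w_\tau)=\tau$, and let $\beta_\tau$ be the initial subarc of $\gamma_{zw_\tau}$ described in the statement.

Suppose that $\beta_\tau$ meets the unit ball centered at $v$. Then $k(z,v)\le T+1$. Going from $v$ to $\beta_\tau$ and then along $\gamma_{zw_\tau}$ to $w_\tau$, we get
\[
|\varphi(v)-\tau|\le2\omega(v)+\int_{k(z,v)-1}^\infty2^{-t/\delta}\,dt\le5\delta\,\omega(v).
\]
We now restrict $\tau$ to a finite, equally spaced grid in $[0,\delta/8]$. If the grid is fine enough in terms of $T$, then for every $v$ the proportion of the $\tau$ for which $\beta_\tau$ meets the unit ball centered at $v$ is at most $100\,\omega(v)$.

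Let $E=\{e^{-W}R(z)\le R\le e^WR(z)\}$ and $E_s=E\cap\{\rho\ge sR\}$. We claim that
\begin{equation}\label{eq:mean}
\text{the mean of $\ell_k(\beta_\tau\cap E_s)$ over $\tau$ is at most }\min\{T,t_s\}+W/8.
\end{equation}
This is clear if $t_s\ge T$, so let $t_s<T$ and write $N_s=N_\Omega(6/s)$. The set $E_s\cap\{t\le R\le et\}$ has inner diameter at most $6t$, and $\rho\ge st$ on it. By \eqref{eq:cover}, $E_s$ is covered by $2WN_s$ unit balls. If one of them contains a point at distance at least $t_s$ from $z$, its center $v$ has $\omega(v)\le2^{-12}/N_s$. So the part of $\beta_\tau\cap E_s$ beyond distance $t_s$ has mean quasihyperbolic length at most $2\cdot2WN_s\cdot100\cdot2^{-12}/N_s<W/8$. This proves \eqref{eq:mean}.

Integrating \eqref{eq:mean} over $s\in(0,1]$ and using \eqref{eq:W}, we find $\tau$ with
\[
\int_{\beta_\tau\cap E}\frac\rho R\,dk\le\frac{3W}8 .
\]
Along any curve $|d\log R|\le2(\rho/R)\,dk$. If $\beta_\tau$ left $E$, the last integral would therefore be at least $W/2$. Thus $\beta_\tau\subset E$, and $\beta=\beta_\tau$ is as required.
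\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
Fix a curve $\alpha$, and let $H$ be the union of all geodesics with both end points on $\alpha$. The set $H$ is bounded in $k$, so $\inf_H\rho>0$. By thinness of triangles,
\begin{equation}\label{eq:hull}
\text{every geodesic from a point of $H$ to a point of $\alpha$ lies within $\delta$ of $H$.}
\end{equation}

\textbf{Step 1.} \emph{For every $z\in H$ we have $\sigma(z,\alpha)\le2e^{2W}\rho(z)$.} This gives the ball separation condition.

It suffices to prove the following alternative: either $\sigma(z,\alpha)\le e^{2W}\rho(z)$, or there is $z'\in H$ with $\rho(z')\le\rho(z)/2$ and $\sigma(z,z')\le e^{2W}\rho(z)$. Indeed, the second possibility can occur only finitely many times in succession, and the distances form a geometric series.

Let $z\in\gamma_{xy}$ with $x,y\in\alpha$. If $k(x,y)\le\delta$, the first possibility holds by \eqref{eq:basic}. Otherwise apply Lemma \ref{lem:good} to $\alpha[x,y]$ with $p=z$. Then
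\[
\ell(\beta)=\int_\beta\rho\,dk\le\tfrac12We^W\rho(z)\le\tfrac12e^{2W}\rho(z).
\]
If $\beta$ ends on $\alpha$, the first possibility holds. If not, then $\ell_k(\beta)=T$, so some $v\in\beta$ has $\rho(v)\le e^{-8W}\rho(z)$. By \eqref{eq:hull} there is $z'\in H$ with $k(v,z')\le\delta$, and the second possibility holds.

\smallskip
\textbf{Step 2.} \emph{If $\alpha$ joins $x$ to $y$, $k(x,y)>\delta$ and $z\in\gamma_{xy}$, then}
\begin{equation}\label{eq:height}
\rho(z)\le3e^W\ell(\alpha).
\end{equation}

Apply Lemma \ref{lem:good} with $p=x$. Since $\rho(z)\le R(z)$, it is enough to find $v\in\beta$ with $R(v)\le3\ell(\alpha)$. We have $\rho<2\ell(\alpha)$ on $\alpha$, since otherwise $\rho\ge\ell(\alpha)$ on all of $\alpha$ and $k(x,y)\le1$. So if $\beta$ ends on $\alpha$, its end point will do. If not, some $v\in\beta$ has $\rho(v)\le e^{-9W}R(v)$. By \eqref{eq:hull} and Step 1,
\[
R(v)\le\ell(\alpha)+\sigma(v,\alpha)+\rho(v)\le\ell(\alpha)+e^{5W}\rho(v)\le\ell(\alpha)+\tfrac12R(v).
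\]

\smallskip
\textbf{Step 3.} \emph{If $\alpha$ joins $x$ to $y$, then $\ell(\gamma_{xy})\le e^{3W}\ell(\alpha)$.}

Parametrize $\gamma=\gamma_{xy}$ by quasihyperbolic length on $[0,L]$. If $L<5\delta$, then \eqref{eq:basic} gives $\ell(\gamma)\le e^L\ell(\alpha)$. Otherwise choose $0=u_0<\dots<u_m=L$ with $5\delta\le u_i-u_{i-1}\le10\delta$. The function
\[
g(v)=\tfrac12\big(k(x,v)+L-k(v,y)\big)
\]
is $1$-Lipschitz in $k$, and $g(\gamma(u))=u$. It is nondecreasing along every geodesic that starts at $x$ or ends at $y$. Let $w_i$ be the first point of $\alpha$ with $g(w_i)=u_i$.

The midpoint of $\gamma|_{[u_{i-1},u_i]}$ is within $2\delta$ of $\gamma_{xw_{i-1}}\cup\gamma_{w_{i-1}w_i}\cup\gamma_{w_iy}$. Since $g\le u_{i-1}$ on the first of these geodesics and $g\ge u_i$ on the third, it is within $2\delta$ of a point $z_i\in\gamma_{w_{i-1}w_i}$. As $k(w_{i-1},w_i)\ge5\delta$, we may apply \eqref{eq:height} to get
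\[
\ell\big(\gamma|_{[u_{i-1},u_i]}\big)\le10\delta e^{7\delta}\rho(z_i)\le30\delta e^{7\delta+W}\ell(\alpha[w_{i-1},w_i])\le e^{3W}\ell(\alpha[w_{i-1},w_i]).
\]
Summing over $i$ completes the proof. \qed

\section{Ball separation condition does not imply Gehring-Hayman inequality}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. We regard $\IR^2$ as a coordinate plane of $\IR^n$, and we call the second coordinate $h(x)$ the \emph{height} of $x$.

\subsection{The graph}
Let $K=100$ and $m=2K+1$. For a large number $b$, to be fixed later, put $b_i=b+i$ and $s_i=e^{-b_i}$, $i\ge0$. Write $P(j,t)=(jt/m,t)$. The \emph{frame} $F_i$ is the union of the following polygonal arcs:
\begin{itemize}
\item the \emph{left rail}, with vertices $(0,m)$ and $P(0,s_i)$;
\item the \emph{right rail}, with vertices $(1,m)$, $(1,1)$ and $P(m,s_i)$;
\item the \emph{links} $[P(2j,s_i),P(2j+1,s_i)]$, $0\le j\le K$;
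\item the \emph{arches}, with vertices $P(2j-1,s_i)$, $P(2j-1,\frac12)$, $P(2j,\frac12)$, $P(2j,s_i)$, $1\le j\le K$.
\end{itemize}
So $F_i$ is a single arc. Its end points $(0,m)$ and $(1,m)$ are its \emph{terminals}, and the end points of an arch are its \emph{feet}. The similarity $f_{i,j}(q)=\frac{s_i}m\big((2j-1,0)+q\big)$ maps the terminals to the feet of the $j$th arch. Define
\[
G_0=F_0,\qquad G_i=F_i\cup\bigcup_{j=1}^Kf_{i,j}(G_{i-1})\subset[0,1]\times(0,m],
\]
and let $G$ be the union of the increasing sequence
\[
G_0\subset f_{1,1}^{-1}(G_1)\subset f_{1,1}^{-1}f_{2,1}^{-1}(G_2)\subset\cdots.
\]

The copies of $G_i$ occurring in $G$ are the \emph{blocks of generation $i$}. Each block hangs from the feet of an arch of its \emph{parent} block, and meets the rest of $G$ only there. An arch of a frame of generation $i$, together with the block hanging from it if $i\ge1$, is a \emph{cell of generation $i$}. Thus a block consists of two rails and $K$ cells, joined in series by links. Everything below is invariant under the similarities used here. We may therefore \emph{normalize} any block of generation $i$ to be $G_i$.

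The vertices of $G$ have degree at most $3$, and adjacent edges meet at angles at least $\pi/4$. Moreover, there is $\eta\in(0,1)$, independent of $b$, such that for every point $p$ of an edge $e$,
\begin{equation}\label{eq:eta}
\text{$e$ has length $\ge\eta h(p)$, and every edge disjoint from $e$ avoids $\IB(p,\eta h(p))$.}
\end{equation}
Indeed, the rays $P(j,\cdot)$ are $t/m$ apart at height $t$. The blocks $f_{i,j}(G_{i-1})$ lie at heights at most $s_i$ in vertical strips that are $s_i/m$ apart, and only their vertical rails rise above the height $s_i/m$.

\subsection{The domain}
For a small $\varepsilon>0$, depending only on $\eta$, let
\[
\Omega=\bigcup_{p\in G}\IB\big(p,\varepsilon h(p)\big)\subset\IR^n .
\]
We use two results of Gehring and Osgood \cite{GO}; see also \cite[Theorem 2.10 and Lemma 2.13]{BHK}. In a uniform domain, every geodesic $\gamma$ from $x$ to $y$ satisfies $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\rho(z)$ for $z\in\gamma$. Also, $k(x,y)\le c\log\big(1+|x-y|/\min\{\rho(x),\rho(y)\}\big)+c$. Here $c$ depends only on the uniformity constant.

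\begin{lem}\label{lem:tube}
There are a continuous retraction $\pi\colon\Omega\to G$ and constants $c_0,c_1\ge1$, independent of $b$, such that:
\begin{enumerate}
\item $\sigma(z,\pi z)\le h(z)/10$ for all $z\in\Omega$;
\item $\rho\ge\varepsilon h$ on $G$, and $\rho\le8\varepsilon h$ on $\Omega$;
\item $\min\{h(z),\sigma(z,x),\sigma(z,y)\}\le c_0\rho(z)$ for all $z\in\gamma_{xy}$;
\item $k(z,\pi z)\le c_1$ whenever $h(z)\le c_0\rho(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a point in the tube around an edge of length $L$, let $t$ be its coordinate along the edge and $r$ its distance from the line of the edge. If $10r\le t\le L-10r$, send it to the point of the edge with coordinate $L(t-10r)/(L-20r)$. By \eqref{eq:eta} and the angle bound, these regions meet only at vertices. Every other point of $\Omega$ is within $O(\varepsilon h)$ of a vertex, and we send it to that vertex. The resulting map is continuous and moves points by $O(\varepsilon h)$ in the inner metric.

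(2) The first inequality is clear. The set $\Omega\cap\IB(z,8\varepsilon h(z))$ lies within $2\varepsilon h(z)$ of at most three lines in $\IR^2$. Comparing areas, three strips of width $4$ cannot cover a disk of radius $8$. So this ball is not contained in $\Omega$.

(3), (4) Let $S$ be the set of points within distance $\eta h(\pi z)/4$ of $\pi z$ along $G$, and put $U=\bigcup_{p\in S}\IB(p,\varepsilon h(p))$. The set $S$ consists of at most three segments with a common point. So $U$ is a union of at most three convex sets that contain a common ball of radius comparable to $\diam U$. Being star-shaped with respect to this ball, $U$ is uniform, with a constant independent of $z$ and $b$.

For small $\varepsilon$, the sets $U$ and $\Omega$ agree in $\IB(z,20\varepsilon h(z))$. By (2), their boundary distances agree on $\overline\IB(z,\varepsilon h(z))$. Since $k_\Omega\le k_U$, the second result of Gehring and Osgood gives (4). For (3), let $l=\min\{\varepsilon h(z),\sigma(z,x),\sigma(z,y)\}$. The subarc of $\gamma_{xy}$ extending by length $l$ on each side of $z$ is also a geodesic of $U$. Hence $l\le c\rho(z)$.
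\end{proof}

By Lemma \ref{lem:tube}(1) and (2), every curve $\alpha$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:lower}
\ell_k(\alpha)\ge\frac1{8\varepsilon}\Big(\Big|\log\frac{h(\pi u)}{h(\pi v)}\Big|-1\Big).
\end{equation}
We now fix $M$ with $\log M>1+16\varepsilon c_1$, and then $b\ge\max\{1000,\ c_1,\ \log4M\}$.

A path in $G$ \emph{crosses} a cell if it has a subpath in the cell that joins the two feet. In a cell of generation $j$, such a subpath reaches the top of the arch or a link of the block below. In both cases $\log h$ changes by at least $b_j-1$. So if $\pi\circ\alpha$ crosses $K-1$ disjoint cells of generation at least $i-1$, then \eqref{eq:lower} gives
\begin{equation}\label{eq:cross}
\ell_k(\alpha)\ge\frac{99(b_i-3)}{8\varepsilon}\ge\frac{12\,b_i}\varepsilon .
\end{equation}

Let $H=G_i$ be a normalized block. For $s_i\le t\le\frac14$ put $H_t=\{q\in H:h(q)\le t\}$. The set $G\setminus H_t$ has $K+1$ components: the parts above height $t$ of the $K$ arches of $F_i$, and the \emph{exterior} component, which contains the terminals. Each component has exactly two boundary points in $G$, both at height $t$.

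\begin{lem}\label{lem:block}
We have $\diam_\sigma H_t\le c_2t$, where $c_2=8me^b$. If $V$ is a component of $G\setminus H_t$ with boundary points $q,q'$, then:
\begin{enumerate}
\item $k(q,q')\le6b_i/\varepsilon$;
\item $\ell_k(\alpha)\ge12b_i/\varepsilon$ whenever $\pi\circ\alpha$ joins $q$ to $q'$ in $G\setminus V$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $F_j$ has length at most $4m$, so by induction each $G_j$ has length at most $8m$. This gives the diameter bound for $i=0$. For $i\ge1$ the set $H_t$ is connected, and its length is at most $\sqrt2(m+1)t+s_i+8Ks_i\le8mt$.

(1) An arc in $G$ has quasihyperbolic length at most $\varepsilon^{-1}\int ds/h$. If $V$ is part of an arch, we go along $V$, and $\int ds/h\le2\sqrt2\,b_i+1$. If $V$ is the exterior, we go up one rail, over the arch from which $H$ hangs, and down the other rail. Then
\[
\int\frac{ds}h\le(1+\sqrt2)b_i+2\log m+2\sqrt2\,b_{i+1}+1\le6b_i .
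\]

(2) If $V$ is the exterior, then $\pi\circ\alpha$ crosses the $K$ cells of $H$ of generation $i$. If $V$ is part of an arch, then $\pi\circ\alpha$ gets from one foot to the other without traversing that arch. It either passes through the block hanging from the arch and crosses $K$ cells of generation $i-1$, or goes around through the exterior and crosses the other $K-1$ cells of $H$ of generation $i$. In each case \eqref{eq:cross} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\textbf{Step 1.} \emph{$\Omega$ satisfies the ball separation condition.}

Let $z\in\gamma=\gamma_{xy}$, let $\alpha$ join $x$ to $y$, and put $p=\pi z$. We first find a normalized block $H=G_i$ containing $p$ and a number $t\in[s_i,\frac14]$ with
\begin{equation}\label{eq:t}
Mh(p)\le t\le4mM^2h(p).
\end{equation}
Normalize a block whose frame contains $p$. If $Mh(p)\le\frac14$, take this block and $t=Mh(p)$. Otherwise let $H$ be its parent. After normalizing $H$ we have $s_i/(4mM)<h(p)\le s_i$, and we take $t=Ms_i$.

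We claim that $\sigma(z,\alpha)\le(c_2+2)t$. Suppose not. By Lemmas \ref{lem:tube}(1) and \ref{lem:block}, every $u$ with $\pi u\in H_t$ has $\sigma(z,u)\le(c_2+\frac12)t$, and therefore
\begin{equation}\label{eq:far}
\sigma(u,\alpha)>\tfrac32t\ge h(u).
\end{equation}
In particular $\pi\circ\alpha$ avoids $H_t$. So $\pi x$ and $\pi y$ lie in one component $V$ of $G\setminus H_t$, whereas $p\notin\overline V$.

Let $x'$ be the last point of $\gamma$ before $z$, and $y'$ the first point after $z$, whose projection lies in $\overline V$. Then $\pi x'$ and $\pi y'$ are boundary points of $V$, and the projection of $\gamma[x',y']$ avoids $V$. By \eqref{eq:far} and Lemma \ref{lem:tube}(3), we have $h\le c_0\rho$ at $x'$ and $y'$. Lemma \ref{lem:tube}(4) now gives
\[
\ell_k(\gamma[x',y'])=k(x',y')\le2c_1+k(\pi x',\pi y').
\]
If $\pi x'=\pi y'$, this is impossible, because \eqref{eq:lower} and \eqref{eq:t} give $\ell_k(\gamma[x',z])\ge(\log M-1)/(8\varepsilon)>2c_1$. If $\pi x'\ne\pi y'$, then Lemma \ref{lem:block} gives $12b_i/\varepsilon\le2c_1+6b_i/\varepsilon$, which contradicts $b\ge c_1$. This proves the claim.

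By the claim and \eqref{eq:t}, $\sigma(z,\alpha)\le c_3h(z)$ for a constant $c_3\ge1$. Since $x,y\in\alpha$, Lemma \ref{lem:tube}(3) yields
\[
\sigma(z,\alpha)\le c_3\min\{h(z),\sigma(z,x),\sigma(z,y)\}\le c_0c_3\,\rho(z).
\]

\smallskip
\textbf{Step 2.} \emph{$\Omega$ fails the Gehring-Hayman inequality.}

Let $H=G_i$ be a normalized block, $q=P(0,s_i)$ and $q'=P(m,s_i)$. Lemma \ref{lem:block} with $t=s_i$ gives $\sigma(q,q')\le c_2s_i=8me^{-i}$ and $k(q,q')\le6b_i/\varepsilon$. By \eqref{eq:cross}, the projection of $\gamma_{qq'}$ cannot stay in $H$. It therefore passes through a terminal, which has height $m$, and so $\ell(\gamma_{qq'})\ge1$. Thus
\[
\frac{\ell(\gamma_{qq'})}{\sigma(q,q')}\ge\frac{e^i}{8m}\longrightarrow\infty\qquad(i\to\infty).
\]
By Theorem \ref{thm:main}(1), or by Theorem A, $\Omega$ is not Gromov hyperbolic. \qed

\begin{rem}\label{rem:gap}
Step 2 also contradicts the diameter estimate \cite[Theorem 4.1]{GHW}. At the end of its proof, the distances from the constructed points to a base point are written as sums of distinct powers of $M_0=2^{1/[4Q]}$, and different sums are asserted to differ by a fixed amount. This cannot hold, since the sums are far more numerous than the length of the interval containing them.
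\end{rem}

\section{Geodesic separation condition implies Gromov hyperbolicity}\label{sec:suf}

In this section we prove Theorem \ref{thm:main}(2). Let $\Omega$ satisfy the $C$-geodesic separation condition. Put $a=1+C$, $N=N_\Omega(10^6a^5)<\infty$, and
\[
M=10^5a^2,\quad\Lambda=a^2M,\quad D_0=a^5M,\quad T=25N^2D_0,\quad B=52N^3D_0 .
\]
Let $z$ be a point on a side $\gamma$ of a geodesic triangle, and let $\Delta$ be the union of the other two sides. Since $2B+D_0\le10^8a^7N^3$, it suffices to derive a contradiction from
\begin{equation}\label{eq:fat}
k(z,\Delta)>2B+D_0 .
\end{equation}
In a $Q$-doubling length space, Lemma \ref{lem:doubling} gives $10^8a^7N^3\le Q^{99+22\log_2a}\le Q^{121\log_2a}$, which is the remaining assertion of Theorem \ref{thm:main}.

\subsection{Bridges and circuits}
Let $Y_r$ be the set of points joined to $z$ by a curve on which $\rho\ge r$. By Lemma \ref{lem:convex}(1),
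\begin{equation}\label{eq:Y}
\text{a geodesic with both end points in $Y_r$ lies in $Y_{r/a}$.}
\end{equation}
Apply this to the short geodesic from a point $v$ to a witness $w$ of $v$. It follows that
\begin{equation}\label{eq:witness}
\text{if }v,w\in Y_{r/a^2}\text{ and }\rho(v)\le aMr,\text{ then }k(v,w)\le\frac{CaMr}{r/a^3}\le D_0 .
\end{equation}

\begin{defn}
An \emph{$r$-bridge} with \emph{center} $p\in\Omega$ is a curve $\beta\subset Y_{r/a}$ such that
\[
\sigma(p,v)\le\Lambda r+C\rho(v)\quad\text{for all }v\in\beta,
\]
and such that either $\beta$ is constant or $\rho\le e^Tr$ on $\beta$.

An \emph{$r$-circuit} is a closed curve $S_1\beta_1\cdots S_q\beta_q$ with $q\in\{2,3\}$. Here the $\beta_i$ are $r$-bridges, the $S_i\subset Y_r$ are possibly degenerate subarcs of different sides of the triangle, and $z\in S_1\subset\gamma$.
\end{defn}

\begin{lem}\label{lem:bridge}
An $r$-bridge has $k$-diameter at most $B$. In an $r$-circuit, let $v$ be an end point of $S_1$, or a point of $S_1$ with $\rho(v)\le aMr$. Then $k(v,\Delta)\le B+D_0$. In particular, $\rho(z)>aMr$.
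\end{lem}

\begin{proof}
For $t\ge r/a$, the part of a bridge where $t\le\rho\le et$ has inner diameter at most $2\Lambda r+2Cet\le10^6a^5t$. By \eqref{eq:cover}, a nonconstant bridge is covered by $N(T+\log a+1)\le B/2$ unit balls. It is connected, so its diameter is at most $B$.

Since $q\ge2$, each bridge of a circuit has an end point on $\Delta$. Hence the curve $\beta_1S_2\cdots\beta_q$, which joins the end points of $S_1$, lies within $B$ of $\Delta$. If $\rho(v)\le aMr$, take a witness of $v$ on this curve and use \eqref{eq:witness}. The last assertion follows from \eqref{eq:fat}.
\end{proof}

For small $r$ the triangle itself is an $r$-circuit, with constant bridges. Since $\rho(z)>aMr$ whenever an $r$-circuit exists, iterating the next lemma gives the desired contradiction.

\begin{lem}\label{lem:lift}
If an $r$-circuit exists, then so does an $r'$-circuit, where $r'=10^5r$.
\end{lem}

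\subsection{Proof of Lemma \ref{lem:lift}}
Put $s=Mr$ and $R=3\Lambda r$, so that $r'=s/a^2$ and $a^2s=\Lambda r$. Choose an $r$-circuit $L$ for which $\sum_i\ell_k(S_i)$ exceeds its infimum over all $r$-circuits by less than $1$. Let
\[
Z=\{v\in L:\rho(v)\le s\}.
\]
If $Z$ is empty, then $L$ is an $r'$-circuit. So we assume that $Z\ne\emptyset$.

\smallskip
\textbf{Step 1.} \emph{Every $v\in Z$ is within inner distance $R$ of the center of a bridge of $L$.}

If $v$ lies on a bridge, this holds for that bridge. Let $v\in S_i$, and take a witness $w$ of $v$ on the rest of $L$. If $w$ lies on a bridge with center $p$, then $\sigma(p,v)\le\Lambda r+Cas+Cs\le R$.

Otherwise $w\in S_j$ with $j\ne i$. By \eqref{eq:Y}, the short geodesic from $v$ to $w$ is an $r$-bridge with center $v$. The points $v$ and $w$ differ from $z$ by Lemma \ref{lem:bridge}, and they divide $L$ into two arcs. Keeping the arc through $z$ and replacing the other by this bridge, we obtain another $r$-circuit. By the choice of $L$, the discarded part of $S_i$ has quasihyperbolic length less than $1$. So $v$ is within $k$-distance $1$ of an end point of $S_i$, which lies on a bridge. The center $p$ of that bridge satisfies $\sigma(p,v)\le\Lambda r+Ces+(e-1)s\le R$.

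\smallskip
\textbf{Step 2.} \emph{Division of $Z$ into clusters.}

By Step 1, the inner distance between two points of $Z$ is within $2R$ of $0$ or of one of at most three distances between centers. Hence there is $R_1\in\{10R,10^2R,10^3R,10^4R\}$ such that
\begin{equation}\label{eq:gap}
\text{no two points of $Z$ have inner distance in }(R_1,3R_1].
\end{equation}
So $\sigma\le R_1$ is an equivalence relation on $Z$. We call its classes \emph{groups}. For $D\ge1$, two points belong to the same \emph{$D$-cluster} if they are joined by a finite sequence of points of one group, with consecutive $k$-distances at most $D$.

We have $\rho\ge r/a$ on $Z$. By Step 1 and \eqref{eq:cover}, $Z$ is covered by $3N$ unit balls centered in $Z$. Points of $Z$ at $k$-distance less than $1$ have inner distance at most $2s\le R_1$, so they lie in the same cluster. Thus there are at most $3N$ clusters. Each is compact and has $k$-diameter at most $3N(D+2)$.

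As $D$ runs through the values $1+2jD_0$, $0\le j\le3N$, clusters can only merge. We may therefore fix $D\le6ND_0$ such that
\begin{equation}\label{eq:stable}
\text{the $D$-clusters coincide with the $(D+2D_0)$-clusters.}
\end{equation}
Their $k$-diameters are at most $24N^2D_0$.

\smallskip
\textbf{Step 3.} \emph{Lifting the circuit.}

Parametrize $L$ on $[0,1]$, starting and ending at $z$, so that each $S_i$ and each $\beta_i$ occupies a nondegenerate closed interval modulo $1$. Let $t_1$ be the first time at which $L$ is in $Z$, let $Z_1$ be the cluster of $L(t_1)$, and let $t_1'$ be the last time at which $L$ is in $Z_1$. Let $t_2$ be the first time after $t_1'$ at which $L$ is in $Z$, and continue in the same way. This gives finitely many distinct clusters $Z_j$ and disjoint intervals $[t_j,t_j']$, outside which $\rho\circ L>s$.

Let $g_j$ be a geodesic from $L(t_j)$ to $L(t_j')$. We claim that
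\begin{equation}\label{eq:lifted}
\rho\ge s/a\quad\text{on }g_j .
\end{equation}
Join the same two points by a concatenation $c_j$ of geodesics, each with end points in $Z_j$ and of quasihyperbolic length at most $D$. By \eqref{eq:Y}, all $g_j$ and $c_j$ lie in $Y_{r/a^2}$. Let $L^*$ be the closed curve obtained from $L$ by replacing every $L|_{[t_i,t_i']}$ with $c_i$.

Suppose that $v\in g_j$ and $\rho(v)<s/a$. Take a witness $w$ of $v$ on $c_j$, and a witness $w'$ on the complementary arc of $L^*$. Then $\rho(w)<s$ and $\rho(w')<s$, so $w'\in c_i$ for some $i\ne j$. We have $\sigma(w,w')\le2s$, and $k(w,w')\le2D_0$ by \eqref{eq:witness}. Let $u\in Z_j$ be the $k$-nearer end point of a geodesic piece of $c_j$ containing $w$. Then $k(u,w)\le D/2$, and $\sigma(u,w)\le R_1+Cs$ by Lemma \ref{lem:convex}(2). Choose $u'\in Z_i$ in the same way for $w'$. Then
\[
k(u,u')\le D+2D_0,\qquad\sigma(u,u')\le2R_1+2as\le3R_1 .
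\]
By \eqref{eq:gap} and \eqref{eq:stable}, $Z_i=Z_j$. This contradiction proves \eqref{eq:lifted}.

Let $L'$ be obtained from $L$ by replacing every $L|_{[t_j,t_j']}$ with $g_j$. Then $L'\subset Y_{s/a}$. Also, by the bound on the diameter of a cluster,
\begin{equation}\label{eq:top}
\rho\le e^{24N^2D_0}s\le e^Tr'\quad\text{on every }g_j .
\end{equation}

\smallskip
\textbf{Step 4.} \emph{Construction of the $r'$-circuit.}

Say that a parameter \emph{survives} if it lies in none of the open intervals $(t_j,t_j')$. For each $S_i$ with surviving parameters, let $S_i'$ be the subarc of $S_i$ between its two extreme surviving points. These points lie in $Y_{s/a}$, so $S_i'\subset Y_{r'}$ by \eqref{eq:Y}. Also $z\in S_1'$.

Let $\beta'$ be the part of $L'$ from the end of one arc $S_i'$ to the beginning of the next, in cyclic order. We show that $\beta'$ is an $r'$-bridge. It lies in $Y_{s/a}\subset Y_{r'/a}$. If it contains no $g_j$, then it is a bridge of $L$, and the other conditions are inherited.

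Otherwise, $\beta'$ consists of geodesics $g_j$ and subcurves of bridges of $L$, and each of these subcurves shares an end point with some $g_j$. Hence $\rho\le e^Tr'$ on $\beta'$, by \eqref{eq:top} and the definition of a bridge. Two consecutive geodesics $g_j,g_{j+1}$ in $\beta'$ are connected within a single bridge of $L$, so $\sigma(L(t_j'),L(t_{j+1}))\le2R\le R_1$. It follows that the end points of all the $g_j$ in $\beta'$ lie in one group. Let $p'$ be one of them. On these $g_j$, Lemma \ref{lem:convex}(2) gives $\sigma(p',v)\le R_1+C\rho(v)$. On the remaining pieces, $\sigma(p',v)\le R_1+R+\Lambda r+C\rho(v)$. Since
\[
R_1+R+\Lambda r\le(3\cdot10^4+4)\Lambda r\le\Lambda r',
\]
$\beta'$ is an $r'$-bridge with center $p'$.

It remains to see that $S_1'$ is not the only arc $S_i'$. If it were, its end points would be joined by an $r'$-bridge, so they would be within $B$ of each other and hence of $z$. But an end point of $S_1'$ is an end point of $S_1$ or belongs to $Z$. By Lemma \ref{lem:bridge} it is within $B+D_0$ of $\Delta$, and this contradicts \eqref{eq:fat}.

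Thus the arcs $S_i'$ and the bridges $\beta'$ form an $r'$-circuit. This proves Lemma \ref{lem:lift} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Geometric applications}\label{sec:app}

A curve $\gamma$ from $x$ to $y$ is a \emph{$c$-cone curve} if $\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\rho(z)$ for all $z\in\gamma$. A domain is \emph{quasihyperbolic $c$-John} if all its geodesics are $c$-cone curves. It is \emph{$c$-inner uniform} if any two points $x,y$ are joined by a $c$-cone curve of length at most $c\sigma(x,y)$.

The first application extends \cite[Theorem 6.3]{GHW}, which addresses a question of Zhou and Ponnusamy \cite{ZP} on the hyperbolicity of quasihyperbolic John length spaces. The example in Subsection \ref{sub:lattice} shows that the packing hypothesis cannot be dropped.

\begin{cor}\label{cor:john}
Let $\Omega$ be quasihyperbolic $c$-John, $c\ge1$. If $N_\Omega(10^6(1+c)^5)<\infty$, then $\Omega$ is Gromov hyperbolic. If $\Omega$ has subexponential growth, then it is also inner uniform. Both statements are quantitative.
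\end{cor}

\begin{proof}
The $c$-geodesic separation condition holds, with an end point of the geodesic as witness. Apply part (2) and then part (1) of Theorem \ref{thm:main}.
\end{proof}

The second application is \cite[Theorem 6.1(1)]{GHW}. A domain is \emph{$c$-LLC-2} if points of $\Omega$ outside $\overline\IB(x,r)$ can always be joined in $\Omega\setminus\overline\IB(x,r/c)$.

\begin{cor}
In a $Q$-doubling length space, a $c$-LLC-2 domain with the $C$-ball separation condition is inner uniform, with a constant depending only on $Q$, $c$ and $C$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:john} it suffices to show that every geodesic $\gamma=\gamma_{xy}$ is a cone curve. For this we follow \cite[Lemma 6.2]{GHW}. Assume $c,C\ge1$ and put $\lambda=cC$. For $z\in\gamma$, one of $\gamma[x,z]$ and $\gamma[z,y]$ lies in $\overline\IB(z,\lambda\rho(z))$, since otherwise LLC-2 would contradict ball separation.

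Choose $z_0\in\gamma$ dividing $\gamma$ into two arcs of equal $d$-diameter. By symmetry, let $z\in\gamma[x,z_0]$. Every $v\in\gamma[x,z]$ satisfies $\diam_d\gamma[x,v]\le2\lambda\rho(v)$ and $\rho(v)\le(1+2\lambda)\rho(z)$. So the part of $\gamma[x,z]$ where $t\le\rho\le2t$ has $d$-diameter at most $8\lambda t$. By Lemma \ref{lem:doubling} it is covered by $Q^{7+\log_2\lambda}$ unit balls, and so its length is at most $4tQ^{7+\log_2\lambda}$. Summing over dyadic $t\le(1+2\lambda)\rho(z)$ bounds $\ell(\gamma[x,z])$ by a constant times $\rho(z)$.
\end{proof}

\appendix

\section{Examples for sharpness}

Here we prove Theorem \ref{thm:sharp}. The letter $A$ denotes absolute constants that may change from line to line. We use the stability of quasigeodesics and the quasi-isometry invariance of hyperbolicity \cite[III.H.1.7 and III.H.1.9]{BH}. After rescaling, they show the following. If a geodesic space is $3$-bilipschitz equivalent to a $\delta$-hyperbolic one, then it is $A\delta$-hyperbolic, and geodesics of the two metrics with the same end points are $A\delta$-close.

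\subsection{Proof of Theorem \ref{thm:sharp}(1) and (2)}
For $m\le\infty$, let $\Gamma$ be the graph with vertices $(j,i)$, $0\le j\le m$, $0\le i<2^j$, in which $(j,i)$ is joined to $(j,i+1)$, $(j+1,2i)$ and $(j+1,2i+1)$ whenever these exist. Give every edge the integer length $l$, and call the resulting metric $k_0$. This is the usual dyadic model of a convex part of the hyperbolic plane. It is $Al$-hyperbolic, and geodesics joining the ends of the horizontal path $\alpha_j$ at level $j$ pass within $Al$ of the root $o$.

Let $\rho_0=e^{\theta k_0(o,\cdot)}$ with $\theta\in\{0,1\}$, and give $\Gamma$ the length element $\rho_0\,dk_0$. Then $\rho_0$ is $1$-Lipschitz. Divide each edge into $l$ pieces of $k_0$-length $1$, and attach a segment of length $\rho_0(v)$ at each vertex or division point $v$. Let $X$ be the resulting length space, and let $\Omega$ be $X$ without the free ends of these segments.

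On $\Gamma$ we have $\rho_0\le\rho\le3\rho_0$. So $(\Omega,k)$ is a $3$-bilipschitz copy of $(\Gamma,k_0)$ with rays attached. Hence $\Omega$ is $Al$-hyperbolic, and a geodesic joining the ends of $\alpha_j$ contains a point $z$ with $k_0(o,z)\le Al$.

For (1), take $\theta=0$ and $m=\infty$. Then $\rho\le2$ and $\sigma(z,\alpha_j)\ge(j-A)l$, so ball separation fails. A set $F$ as in the definition of $N_\Omega(\lambda)$ has diameter at most $2\lambda$. As $\Gamma$ has degree at most $5$, $F$ lies on at most $A4^{2\lambda/l}$ edges and their attached segments. It has at most $l+1$ points on an edge, and at most $1+\log(1+\lambda)$ points on a segment. Therefore $\limsup\lambda^{-1}\log N_\Omega(\lambda)\le3/l$, and $l$ is arbitrary.

For (2), take $\theta=1$ and $m<\infty$. Now $X$ is a union of at most $2^{m+2}$ combs, each consisting of an edge with attached segments. Each comb is $A$-doubling in its own length metric, because a tooth is at most twice as long as its distance to the next tooth. A ball of $X$ meets a comb within three intrinsic balls of the same radius. So $X$ is $A2^m$-doubling. On the other hand,
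\[
\frac{\sigma(z,\alpha_m)}{\rho(z)}\ge\frac{e^{ml}-e^{Al}}{3e^{Al}} .
\]
Choosing $m=\lfloor\log_2(Q/A)\rfloor$ and $l=\lfloor\delta/A\rfloor$ proves (2). \qed

\subsection{Proof of Theorem \ref{thm:sharp}(3)}\label{sub:lattice}
Choose a strictly decreasing sequence $(w_u)_{u\in\mathbb Z}$ in $(1,2)$, and numbers $r_u>0$ with $r_{u+1}=e^{w_u}r_u$. For $1\le m\le\infty$, let $\Omega$ be the grid graph on $\{(i,j)\in\mathbb Z^2:|i-j|\le m\}$. Call $i+j$ the level of $(i,j)$, and give each edge between levels $u$ and $u+1$ the length $r_{u+1}-r_u$. The completion $X$ of $\Omega$ has one additional point, the common limit of all descending paths. So $\rho=r_u$ at level $u$, and an edge between levels $u$ and $u+1$ has quasihyperbolic length $w_u$.

No geodesic passes successively through $(i+1,j)$, $(i,j)$ and $(i,j+1)$, since the route through $(i+1,j+1)$ is shorter. So, apart from parts of its first and last edges, a geodesic first ascends and then descends, with $|d\rho|=ds$. Thus $\Omega$ is quasihyperbolic $9$-John, and it satisfies the $9$-geodesic separation condition.

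However, $(\Omega,k)$ is $2$-bilipschitz equivalent to the same graph with unit edges. It is therefore not Gromov hyperbolic if $m=\infty$, and its hyperbolicity constant is at least $m/A$ if $m<\infty$. In the latter case $X$ is the union of $2m$ zigzag paths, each isometric to $[0,\infty)$. So $X$ is $8m$-doubling, and we take $m=\lfloor Q/8\rfloor$. \qed

\end{document}
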